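\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{problem}{Main Problem}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}
\title[The Dedekind--Artin theorem for semisimple Hopf actions]
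{The Dedekind--Artin theorem for semisimple Hopf actions on division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuadra, Etingof and Walton asked whether every inner faithful action of a semisimple and cosemisimple Hopf algebra $H$ on a division algebra $D$ over an algebraically closed field is Hopf--Galois. We prove that it is, in every characteristic and without the cosemisimplicity assumption. The algebra $D$ need not be finite over its center. More generally, if a semisimple Hopf algebra $H$ acts inner faithfully on any subalgebra $A$ of a division algebra, then Dedekind's independence theorem holds for $H$ and the smash product $A\# H$ is prime. We also show that if a finite dimensional cosemisimple Hopf algebra acts inner faithfully on a domain of PI degree $d$, then the dimensions of its irreducible comodules divide $d^2$, again in every characteristic. The proofs combine stabilizers of irreducible modules under tensoring with an algebraicity theorem for the translates of central idempotents. Applications are given to the invariant theory of Ore domains and of Artin--Schelter regular domains.
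\end{abstract}
\maketitle

\section{Introduction}
\subsection{Hopf actions on division algebras}
Galois theory begins with two facts about a finite group $G$ of automorphisms of a field $D$. The elements of $G$ are linearly independent over $D$ (Dedekind), and $[D:D^G]=|G|$ (Artin). We are concerned with their analogs for Hopf actions on noncommutative domains.

We work over an algebraically closed field $\kk$ of arbitrary characteristic. An action of a finite dimensional Hopf algebra $H$ on an algebra $A$ is \emph{inner faithful} if no nonzero Hopf ideal of $H$ annihilates $A$. Every action factors through an inner faithful one. For an action on a division algebra $D$, Bergen, Cohen and Fischman \cite{BCF} proved that
\begin{equation}\label{ineq}
[D:D^H]\leq \dim H .
\end{equation}
By a theorem of Cohen, Fischman and Montgomery \cite{CFM}, equality holds precisely when the extension $D^H\subseteq D$ is \emph{Hopf--Galois}, that is, when the coaction $\rho: D\to D\otimes H^*$ induces a bijection
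\[
D\otimes_{D^H}D\to D\otimes H^*,\qquad a\otimes b\mapsto (a\otimes 1)\rho(b).
\]
The following question was posed by Cuadra, Etingof and Walton \cite[Question 3.5]{CEW}.

\begin{problem}
Let a semisimple and cosemisimple Hopf algebra $H$ act inner faithfully on a division algebra $D$. Is the extension $D^H\subseteq D$ Hopf--Galois?
\end{problem}

For an action on a domain $A$, the corresponding question is whether $A\# H$ is prime. Primeness appears as a hypothesis in noncommutative invariant theory, for instance in \cite[Example 1.6 and Proposition 1.8]{KWZ}. Even the weaker assertion that $H$ acts faithfully on $A$ is stated as a conjecture for Artin--Schelter regular algebras in \cite[Section 1.2]{FKMW}. Positive answers have been obtained in the following situations:
\begin{enumerate}
\item $D$ is commutative, by Etingof and Walton \cite{EW};
\item $H$ is a group algebra in characteristic $0$, by Cuadra and Etingof \cite[Theorem 3.1]{CE};
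\item $A$ is a Noetherian PI Artin--Schelter regular algebra with a homogeneous action, by Li and Zhu \cite{LZ}.
\end{enumerate}
The proof in \cite{LZ}, like ours, examines central idempotents. It depends on the homological properties of $A\# H$, which are not available for a general domain.

\subsection{Statements of the main results}
Our first theorem is Dedekind's theorem for semisimple Hopf algebras. It applies to all Ore domains, and also to free algebras and to enveloping algebras of arbitrary Lie algebras. The action is not required to extend from $A$ to $D$.

\begin{thmA}
Let $H$ be a semisimple Hopf algebra acting inner faithfully on an algebra $A$ which is a subalgebra of a division algebra $D$.
\begin{enumerate}
\item[(a)] Let $h_1,\dots,h_n$ be a basis of $H$ and $x_1,\dots,x_n\in D$. If $\sum_i x_i(h_i\cdot a)=0$ for all $a\in A$, then $x_1=\dots=x_n=0$.
\item[(b)] $A$ is a faithful $A\# H$-module, and in particular a faithful $H$-module.
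\item[(c)] The algebra $A\# H$ is prime.
\end{enumerate}
\end{thmA}

The case $A=D$ solves the Main Problem, with no need for cosemisimplicity.

\begin{thmB}
Let $H$ be a semisimple Hopf algebra acting inner faithfully on a division algebra $D$.
\begin{enumerate}
\item[(a)] The algebra $D\# H$ is simple, the extension $D^H\subseteq D$ is Hopf--Galois, and $[D:D^H]=\dim H$ on both sides.
\item[(b)] $D\cong D^H\otimes H$ as a left $D^H\otimes H$-module.
\item[(c)] The centralizer of $D$ in $D\# H$ is a division algebra, and $\id\otimes\ep$ embeds it in $D^{\mathrm{op}}$.
\end{enumerate}
\end{thmB}

\noindent\textbf{Remark.} Theorem B fails over $\mathbb R$ and for nonsemisimple group algebras \cite[Section 3.2]{CE}. Theorem A fails for prime algebras, as the action of the icosahedral subgroup of $\mathrm{PGL}_2(\mathbb C)$ on $M_2(\mathbb C)$ shows. We make no claim about domains that do not embed in a division algebra.
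\medskip

Our third theorem concerns the dual hypothesis, which in positive characteristic allows $H$ to be nonsemisimple and \eqref{ineq} to be strict.

\begin{thmC}
Let $H$ be a finite dimensional cosemisimple Hopf algebra acting inner faithfully on a PI domain of PI degree $d$.
\begin{enumerate}
\item[(a)] The dimension of every irreducible $H^*$-module divides both $d^2$ and $\dim H$.
\item[(b)] If $d$ and $\dim H$ are coprime, then $H$ is a group algebra.
\end{enumerate}
\end{thmC}

Etingof and Walton asked whether these dimensions are at most $d^2$ \cite[Question 5.9]{EW} and showed that this bound would be sharp. The bound was proved for Hopf--Galois actions in \cite[Section 4]{CE}, so for semisimple $H$ it already follows from Theorem B. Theorem C replaces the inequality by divisibility and covers all cosemisimple $H$. The case $d=1$ is the main theorem of \cite{EW}, as extended to positive characteristic by Skryabin \cite{Sk2}. Part (b) strengthens \cite[Proposition 3.3(ii)]{CEW}.

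Our starting point is the work of Mi, Wu and Yakimov on discriminant ideals \cite{MWY}. They let the modules of a finite dimensional Hopf algebra act by tensoring on the modules of a comodule algebra. They then study the group $\Stab(V)$ of characters that fix an irreducible module $V$, and show that a twisted group algebra of it embeds in $\End(V)$. This gives
\[
|\Stab(V)|\leq \dim(V)^2 ,
\]
see \cite[Theorem A(c) and Section 3.3]{MWY}. We apply this idea with $V=D$, viewed as an irreducible $(D,A)$-bimodule. Since the tensoring modules need not be 1-dimensional, the twisted group algebra is replaced by a stabilizer algebra $\Sigma$ in the sense of Yan and Zhu \cite{YZ}, see also \cite{AM}. Theorems A and B are deduced from the injectivity of the natural map $\Sigma\to D^{\mathrm{op}}$. Theorem C comes from a stabilizer group whose order divides $d^2$.

For modules of higher dimension the injectivity is not formal, as the above remark shows. The new ingredient is Theorem \ref{algebraic}: for an action of a cosemisimple Hopf algebra on a finite dimensional algebra over any extension field of $\kk$, the translates of the central idempotents are algebraic over $\kk$. Their images in a division algebra are therefore scalars.

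Section \ref{back} collects the results that we quote. Section \ref{orders} proves the algebraicity theorem. Theorems A and B are proved in Section \ref{stabs}, and Theorem C in Section \ref{PI}. Section \ref{apps} contains applications to rings of invariants.
\medskip

\noindent\textbf{Notation.} Algebras and unadorned tensor products are over $\kk$. All Hopf algebras are finite dimensional, with counit $\ep$, antipode $S$ and coproduct $\Delta(h)=\sum h_{(1)}\otimes h_{(2)}$. An action always means a left module algebra structure. We write $K:=H^*$, and $\rad$ for the Jacobson radical.

\section{Background}\label{back}
Here we fix conventions on actions, orders and twists, and state the known results used later.

\subsection{Hopf actions}
An action of $H$ on $A$ is the same as a coaction $\rho:A\to A\otimes K$, where $h\cdot a=(\id\otimes h)\rho(a)$. The elements $(\xi\otimes\id)\rho(a)\in K$, for $a\in A$ and $\xi\in A^*$, are the \emph{matrix coefficients} of the action. They generate a subbialgebra of $K$, hence a Hopf subalgebra. Its annihilator in $H$ is the largest Hopf ideal that kills $A$. This gives the following lemma.

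\begin{lemma}\label{inner}
An action is inner faithful if and only if its matrix coefficients generate the algebra $K$. In that case every Hopf subalgebra of $H$ acts inner faithfully.
\end{lemma}

The smash product $A\# H$ is $A\otimes H$ with the relation $ha=\sum (h_{(1)}\cdot a)h_{(2)}$. The algebra $K$ acts on it by
\[
f\rightharpoonup (a\# h)=\textstyle\sum a\# h_{(1)}f(h_{(2)}),
\]
with ring of invariants $A$. The Galois map for this action is an isomorphism of $A$-bimodules
\begin{equation}\label{square}
(A\# H)\otimes_A(A\# H)\cong (A\# H)^{\oplus \dim H}.
\end{equation}

\begin{theorem}[Skryabin \cite{Sk1}]\label{radical}
If a finite dimensional cosemisimple Hopf algebra acts on a right Artinian algebra $B$, then $\rad B$ is stable under the action.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.2]{SV}}]\label{extend}
An action of $H$ on an Ore domain extends to its division algebra of fractions.
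\end{theorem}

\begin{theorem}[{\cite{CFM}, \cite[Theorem 8.3.7]{Mo}}]\label{CFM}
For an action of $H$ on a division algebra $D$, the following are equivalent: $D\# H$ is simple; $D^H\subseteq D$ is Hopf--Galois; $D$ has dimension $\dim H$ over $D^H$ on either side; $D$ is isomorphic as a $K$-comodule algebra to a crossed product $D^H\#_\sigma K$.
\end{theorem}

Because $\kk$ is algebraically closed, we have the following fact, which is also used in \cite[Section 2]{CE}:
\begin{equation}\label{scalar}
\text{an element of a division algebra that is algebraic over $\kk$ lies in $\kk$.}
\end{equation}

\subsection{Orders}
Let $\OO$ be a complete discrete valuation ring with uniformizer $\pi$ and fraction field $L$. Let $B$ be a finite product of matrix algebras over $L$. The \emph{left order} of a full $\OO$-lattice $M\subset B$ is $O_l(M):=\{b\in B\mid bM\subseteq M\}$. Ascending chains of $\OO$-orders in $B$ terminate, because their discriminants for the reduced trace are nonzero and strictly increase along strict inclusions.

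\begin{theorem}[{\cite[Theorems 39.11 and 39.14]{Re}}]\label{hered}
Let $\Lambda$ be an $\OO$-order in $M_d(L)$ whose radical $\rr$ satisfies $O_l(\rr)=\Lambda$. Then $\Lambda$ is conjugate to the order of all matrices in $M_d(\OO)$ that are block upper triangular modulo $\pi$, for some division into $r\times r$ blocks. In this form, $\rr^i$ consists of the matrices whose $(a,b)$ block has entries in $\pi^{\lceil (i+a-b)/r\rceil}\OO$.
\end{theorem}

\subsection{Twists}\label{twists}
Let $T$ be a Hopf algebra and $L$ a commutative algebra. A \emph{twist} of $T$ over $L$ is an invertible element $J\in L\otimes T\otimes T$ such that
\[
(\Delta\otimes\id)(J)\,(J\otimes 1)=(\id\otimes\Delta)(J)\,(1\otimes J).
\]
The group $(L\otimes T)^\times$ acts on twists from the right by
\[
J^x:=\Delta(x)^{-1}J\,(x\otimes x).
\]
A twist over $\kk$ can be rescaled so that $(\ep\otimes\id)J=(\id\otimes\ep)J=1$. Then $J^{-1}\Delta(\cdot)J$ defines a new Hopf algebra structure on the algebra $T$. A $T$-module algebra with product $m$ becomes a module algebra over the new Hopf algebra with product $\alpha*\beta:=m(J\cdot(\alpha\otimes\beta))$.

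\section{Stable orders and central idempotents}\label{orders}
The goal of this section is the algebraicity theorem. Throughout the section, $T$ is a cosemisimple Hopf algebra.

\subsection{Maximal stable orders}
The next lemma is an equivariant version of the classical procedure of enlarging an order to the left order of its radical \cite[Section 39]{Re}.

\begin{lemma}\label{order}
Let $\OO\supseteq\kk$ be a complete discrete valuation ring with fraction field $L$. Let $T$ act $L$-linearly on a finite product $B$ of matrix algebras over $L$.
\begin{enumerate}
\item[(a)] There is a $T$-stable $\OO$-order in $B$ that contains all central idempotents of $B$.
\item[(b)] If $B=M_d(L)$, then there is a finite extension $L'$ of $L$, with valuation ring $\OO'$, such that some conjugate of $M_d(\OO')$ in $M_d(L')$ is $T$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $M_0$ is a full lattice, then $T\cdot M_0$ is a stable full lattice. The left order of a stable lattice is stable, by the identity
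\begin{equation}\label{move}
(f\cdot b)\,c=\textstyle\sum f_{(1)}\cdot\big(b\,(S(f_{(2)})\cdot c)\big),\qquad f\in T.
\end{equation}
So stable orders exist. Choose a maximal one $\Lambda$ and set $\rr:=\rad\Lambda$. Theorem \ref{radical}, applied to the Artinian algebra $\Lambda/\pi\Lambda$, shows that $\rr$ is stable. Hence $O_l(\rr)$ is a stable order containing $\Lambda$, and so
\begin{equation}\label{extremal}
O_l(\rr)=\Lambda .
\end{equation}

Let $e$ be a central idempotent of $B$ and $\Lambda_1:=\Lambda+\Lambda e$. Suppose that $\Lambda_1\neq\Lambda$. The right $\Lambda$-module $\Lambda_1/\Lambda$ has finite length, so there is $x\in\Lambda_1\setminus\Lambda$ with $x\rr\subseteq\Lambda$. Since $\Lambda_1\rr=\rr\Lambda_1$, for large $s$ we have
\[
(x\rr)^s\subseteq\rr^s\Lambda_1\subseteq\pi\Lambda .
\]
The right ideal $x\rr$ of $\Lambda$ is thus nilpotent modulo $\pi$, and therefore $x\rr\subseteq\rr$. By \eqref{extremal}, $x\in\Lambda$, a contradiction.

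(b) By \eqref{extremal}, we may write $\Lambda$ in the form given in Theorem \ref{hered}. Let $L':=L(\varpi)$ with $\varpi^r=\pi$, so that $\OO'=\OO[\varpi]$. The lattice
\[
\Lambda':=\textstyle\sum_{i=0}^{r-1}\varpi^{-i}\OO'\rr^i
\]
is stable. We have $r\lceil (i+a-b)/r\rceil-i\geq a-b$, with equality when $i\equiv b-a \pmod r$. Hence $\Lambda'$ consists of the matrices whose $(a,b)$ block has entries in $\varpi^{a-b}\OO'$. This is a conjugate of $M_d(\OO')$ by a diagonal matrix.
\end{proof}

\subsection{Algebraicity of the translates of central idempotents}\label{alg}
Let $L$ be a finitely generated field extension of $\kk$ and $\lambda\in L\setminus\kk$. Then $\lambda$ \emph{has a pole}: there is a discrete valuation $v$ of $L$, trivial on $\kk$, with $v(\lambda)<0$. To construct it, include $\lambda$ in a transcendence basis and extend the valuation $-\deg_\lambda$ to $L$.

\begin{theorem}\label{algebraic}
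Let $L\supseteq\kk$ be a field and $B$ a finite dimensional $L$-algebra on which a cosemisimple Hopf algebra $T$ acts $L$-linearly. Let $B_0$ be the $\kk$-subalgebra generated by the elements $f\cdot e$, where $f\in T$ and $e$ is a central idempotent of $B$. Then every element of $B_0$ is algebraic over $\kk$.
\end{theorem}

\begin{proof}
By extending scalars we may take $L$ algebraically closed. An element that is algebraic modulo a nilpotent ideal is algebraic. So by Theorem \ref{radical} we may replace $B$ by $B/\rad B=\prod_i M_{n_i}(L)$. By the Cayley--Hamilton theorem, it is enough to prove that every eigenvalue $\lambda$ of an element $b\in B_0$ lies in $\kk$.

Suppose that $\lambda\notin\kk$. Replace $L$ by a finitely generated subfield that contains $\lambda$ and the structure constants of the action in the basis of matrix units. Then complete it at a pole of $\lambda$, and let $\OO$ be the valuation ring. The order from Lemma \ref{order}(a) contains $B_0$. Hence $b$ is integral over $\OO$, and so $\lambda\in\OO$. This is a contradiction.
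\end{proof}

\section{Stabilizer algebras and Theorems A and B}\label{stabs}
We now attach a stabilizer algebra to an irreducible module and show that it is a division algebra in the setting of Theorem A. In this section $H$ is semisimple. Thus $K$ is cosemisimple, and Theorems \ref{radical} and \ref{algebraic} apply to actions of $K$.

\subsection{Stabilizer algebras}
Let $Z\supseteq\kk$ be a field and $R$ a $Z$-algebra with a $Z$-linear action of $H$. For a right $R$-module $M$, set
\[
\wt M:=M\otimes_R(R\# H)=M\otimes H .
\]
Each $f\in K$ acts on $R\# H$ by an $R$-bimodule map. It therefore acts $R$-linearly on $\wt M$, and $f\rightharpoonup(uh)=\sum (f_{(1)}\rightharpoonup u)(f_{(2)}\rightharpoonup h)$ for $u\in\wt M$, $h\in H$. The space
\[
\HH(M,N):=\Hom_{R\# H}(\wt M,\wt N)=\Hom_R(M,\wt N)
\]
is a $K$-module by $(f\cdot\phi)(m):=f\rightharpoonup\phi(m)$ for $m\in M$. If $\psi(m)=\sum_j n_j\otimes h_j$, then the composite $\phi\psi$ is given by
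\begin{equation}\label{compose}
(\phi\psi)(m)=\textstyle\sum_j\phi(n_j)h_j .
\end{equation}
Hence $f\cdot(\phi\psi)=\sum (f_{(1)}\cdot\phi)(f_{(2)}\cdot\psi)$. In particular, $\HH(M,M)$ is a $Z$-algebra with a $Z$-linear action of $K$. We call it the \emph{stabilizer algebra} of $M$.

If $H$ is a group algebra and $M$ is irreducible with $\End_R(M)=Z$, then $\HH(M,M)$ is a twisted group algebra of the stabilizer of $M$, as in \cite[Section 3.3]{MWY}.

\subsection{Semisimplicity of induced modules}
\begin{proposition}\label{semisimple}
Let $V$ be an irreducible right $R$-module with $\End_R(V)=Z$, and assume that $\wt V$ has finite length over $R$. Then $\wt V$ is a semisimple $R\# H$-module, and $\HH(V,V)$ is a finite dimensional semisimple $Z$-algebra.
\end{proposition}

\begin{proof}
Let $\cA$ be the category of $R$-module subquotients of finite direct sums of copies of $\wt V$. Its objects have finite length, and it contains $V$. By \eqref{square}, it is preserved by the exact functor $M\mapsto\wt M$.

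\emph{Step 1: $V$ has a projective cover in $\cA$.} This is a variant of an argument of Gabber \cite[2.14]{De}. Call $Q\in\cA$ a \emph{cover} if it has a unique maximal submodule and the corresponding quotient is $V$. By induction on length, $\dim_Z\Hom_R(Q,M)$ is at most the length of $M$ for every cover $Q$ and every $M\in\cA$. Choose a cover $Q$ for which $\dim_Z\Hom_R(Q,\wt V)$ is maximal.

We show that every surjection $Q'\to Q$ in $\cA$ splits. After precomposing with another map, we may assume that $Q'\subseteq\wt V^{\oplus s}$ and that no proper submodule of $Q'$ maps onto $Q$. Then $Q'$ is a cover, so the injection $\Hom_R(Q,\wt V)\to\Hom_R(Q',\wt V)$ is bijective. The inclusion of $Q'$ in $\wt V^{\oplus s}$ therefore factors through $Q$, and $Q'\to Q$ is an isomorphism. Thus $Q$ is projective in $\cA$.

Set $B:=\HH(Q,Q)$ and $Y:=\HH(Q,V)$. Then $B$ is a finite dimensional $Z$-algebra, and $Y$ is a nonzero finite dimensional right $B$-module. View the elements of $Y$ as maps $\wt Q\to\wt V$. The projectivity of $Q$ gives, for $y,y_1,\dots,y_s\in Y$,
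\begin{equation}\label{lift}
\im y\subseteq\textstyle\sum_i\im y_i\quad\Longrightarrow\quad y\in\sum_i y_iB .
\end{equation}

\emph{Step 2: $Y$ is a semisimple $B$-module.} By Theorem \ref{radical}, $Y':=Y\rad B$ is $K$-stable. Hence
\[
N:=\textstyle\sum_{y\in Y'}\im y=\sum_{y\in Y'}y(Q)H
\]
is a $K$-stable $R\# H$-submodule of $V\otimes H$. By the fundamental theorem of Hopf modules, $N=V'\otimes H$ for an $R$-submodule $V'$ of $V$. If $V'=V$, then \eqref{lift} gives $Y=Y'$, contrary to Nakayama's lemma. So $N=0$ and $Y'=0$.

\emph{Step 3: if $yB$ is irreducible, then so is $\im y$.} Let $N$ be a nonzero $R\# H$-submodule of $\im y$, and let $\tau$ be a nonzero left integral of $K$. The action of $\tau$ on $\wt V$ is the $R$-linear map $\id\otimes\tau:\wt V\to V$. It does not vanish on $N$, because the form $\tau(hh')$ on $H$ is nondegenerate. So $N$ maps onto $V$, and the surjection $Q\to V$ lifts to $N$. This gives $0\neq y'\in Y$ with $\im y'\subseteq N$. By \eqref{lift}, $y'\in yB$. Hence $y\in y'B$, and $\im y=N$.

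By Step 2, the surjection $\wt Q\to\wt V$ is a sum of elements $y$ as in Step 3. Therefore $\wt V$ is a sum of irreducible submodules. Its endomorphism algebra $\HH(V,V)=\Hom_R(V,\wt V)$ is then semisimple, and it is finite dimensional because $V$ is a cover.
\end{proof}

\subsection{The stabilizer algebra of a division algebra}
Let $A\subseteq D$ be as in Theorem A, and assume that $A$ generates $D$ as a division algebra. Then the centralizer of $A$ in $D$ is the center $Z$ of $D$. Set
\[
R:=D^{\mathrm{op}}\otimes A,\qquad V:=D,
\]
where $H$ acts on $R$ through $A$. Right $R$-modules are $(D,A)$-bimodules, and right $R\# H$-modules are $(D,A\# H)$-bimodules. The module $V$ is irreducible, and $\End_R(V)=Z$. The module
\[
\wt V=D\otimes_A(A\# H)=D\otimes H
\]
is finite dimensional over $D$, so Proposition \ref{semisimple} applies.

Let $\Sigma:=\HH(V,V)$. An element $\phi\in\Sigma$ is determined by $\phi(1)\in D\otimes H$, which can be any element that commutes with $A$. Define
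\[
\theta:\Sigma\to D^{\mathrm{op}},\qquad\theta(\phi):=(\id\otimes\ep)\phi(1).
\]
If $\psi(1)=\sum_j x_j\otimes h_j$, then $(\phi\psi)(1)=\sum_j x_j\phi(1)h_j$ by \eqref{compose}. Hence $\theta$ is an algebra homomorphism. Moreover,
\begin{equation}\label{coef}
\theta(f\cdot\phi)=(\id\otimes f)\phi(1),\qquad f\in K.
\end{equation}

\begin{theorem}\label{embed}
The homomorphism $\theta$ is injective, $\Sigma$ is a division algebra, and $D\otimes_A(A\# H)$ is an irreducible $(D,A\# H)$-bimodule.
\end{theorem}

\begin{proof}
Let $e$ be a central idempotent of $\Sigma$. By Theorem \ref{algebraic}, $f\cdot e$ is algebraic over $\kk$ for every $f\in K$. By \eqref{scalar}, $\theta(f\cdot e)\in\kk$. So \eqref{coef} gives $e(1)=1\otimes h$ for some $h\in H$. Since $e(1)$ commutes with $A$,
\[
\textstyle\sum (h_{(1)}\cdot a)\otimes h_{(2)}=a\otimes h,\qquad a\in A .
\]
Thus $\sum f(h_{(1)})h_{(2)}=f(1)h$ for all matrix coefficients $f$ of the action. The elements $f\in K$ with this property form a subalgebra, which is all of $K$ by Lemma \ref{inner}. Applying $\ep$, we get $f(h)=f(1)\ep(h)$ for all $f\in K$. Hence $h\in\kk$, and $e$ is $0$ or $1$.

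The semisimple algebra $\Sigma$ is therefore simple, and so $\theta$ is injective. Then $\Sigma$ has no zero divisors, so it is a division algebra. Finally, a semisimple module whose endomorphism algebra is a division algebra is irreducible.
\end{proof}

\subsection{Proofs of Theorems A and B}
\begin{proof}[Proof of Theorem A]
Let $D_0$ be the division subalgebra generated by $A$. By expanding the elements $x_i$ in a basis of $D$ as a right $D_0$-space, we reduce (a) to the case $D=D_0$. Parts (b) and (c) do not involve $D$. So we may use Theorem \ref{embed}.

(a) The kernel of the map
\[
\wt V\to\Hom_\kk(A,D),\qquad x\otimes h\mapsto\big(a\mapsto x(h\cdot a)\big),
\]
is a $(D,A\# H)$-subbimodule that does not contain $1\otimes 1$. Hence it is zero.

(b) This is part (a) for $x_i\in A$.

(c) Let $I$ and $I'$ be nonzero ideals of $A\# H$. Since $A\# H\subseteq\wt V$, the subbimodules $\wt VI$ and $\wt VI'$ are nonzero, so both equal $\wt V$. Thus $\wt VII'=\wt V$, and $II'\neq0$.
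\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Theorem \ref{embed} with $A=D$. Ideals of $D\# H$ are $(D,D\# H)$-subbimodules, so $D\# H$ is simple. Parts (a) and (b) follow from Theorem \ref{CFM} and the isomorphism of left $H$-modules $K\cong H$. For (c), the map $\phi\mapsto\phi(1)$ identifies the algebra $\Sigma$ with the centralizer of $D$ in $D\# H$.
\end{proof}

\section{Stabilizers for central division algebras and Theorem C}\label{PI}
In this section $H$ is cosemisimple, so $K$ is semisimple. We determine the $K$-modules that stabilize an irreducible module of a central division algebra, and use them to prove Theorem C.

By Posner's theorem and Theorem \ref{extend}, we may assume that $H$ acts inner faithfully on a division algebra $D$ of dimension $d^2$ over its center $Z$. Set $F:=Z\cap D^H$.

\subsection{Extension of scalars}
The first part of the next lemma is essentially due to Etingof \cite{Et}. We include a proof in the form that we need.

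\begin{lemma}\label{split}
The extension $F\subseteq Z$ is finite and separable.
\end{lemma}

\begin{proof}
Let $I\subseteq Z\otimes Z$ be the annihilator of the $Z$-bimodule $E:=D\# H$, and let $C:=(Z\otimes Z)/I$. Evaluation on a left $Z$-basis of $E$ embeds $C$ in a finite direct sum of copies of $E$. We have $D\otimes_ZD\cong D^{\oplus d^2}$ as $D$-bimodules. Together with \eqref{square}, this shows that $E\otimes_ZE$ is a direct sum of copies of $E$ as a $Z$-bimodule. Hence $I$ annihilates $C\otimes_ZC$.

The left $Z$-dual of $C$ is the finite dimensional $Z$-space
\[
\mathcal L:=\{\phi\in\End_\kk(Z)\mid\textstyle\sum a_i\phi(b_i)=0\ \text{ for all }\sum a_i\otimes b_i\in I\}.
\]
It contains the identity, because $I$ kills $1\in E$. For $\phi,\psi\in\mathcal L$, consider the map $C\otimes_ZC\to Z$ given by $(a\otimes b)\otimes(a'\otimes b')\mapsto a\phi(ba'\psi(b'))$. It vanishes on the multiples of $1\otimes1$ by elements of $I$, which means that $\phi\psi\in\mathcal L$. By the Jacobson--Bourbaki theorem, $\mathcal L=\End_{F'}(Z)$ for a subfield $F'$ with $[Z:F']<\infty$. For $z\in F'$, all elements of $\mathcal L$ vanish on $z\otimes1-1\otimes z$, so this element lies in $I$. Thus $z$ is central in $E$, and $z\in F$. Hence $[Z:F]<\infty$.

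Let $\ol F$ be an algebraic closure of $Z$. The space $D$ is an irreducible module over the $F$-algebra generated by $H$ and the left and right multiplications, and its endomorphism ring is $F$. So it is absolutely irreducible, that is, $D\otimes_F\ol F$ has no nontrivial $H$-stable ideals. By Theorem \ref{radical} this algebra is semisimple. Its center $Z\otimes_F\ol F$ is therefore reduced.
\end{proof}

Consequently,
\[
\ol D:=D\otimes_F\ol F\cong M_d(\ol F)\times\dots\times M_d(\ol F).
\]
Let $e_1,\dots,e_m$ be its primitive central idempotents and $V_1,\dots,V_m$ the corresponding irreducible modules. We number them so that $V:=V_1$ corresponds to the inclusion $Z\subseteq\ol F$. Thus $\End_{\ol F}(V)=D\otimes_Z\ol F$. For a finite dimensional $K$-module $X$, the coaction $\rho$ makes $V_j\otimes X$ a $\ol D$-module of length $\dim X$.

\subsection{The stabilizer}
\begin{proposition}\label{stabilizer}
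There is a central idempotent $\eta\in K$ with the following properties.
\begin{enumerate}
\item[(a)] For all $j$ and $X$, the $V_j$-isotypic component of $V_j\otimes X$ is $V_j\otimes\eta X$.
\item[(b)] $K_0:=K/(1-\eta)K$ is a quotient Hopf algebra of $K$, and the Hopf subalgebra $H_0:=K_0^*$ of $H$ acts $Z$-linearly on $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The element
\[
u:=\textstyle\sum_j(e_j\otimes1)\rho(e_j)\in\ol D\otimes K
\]
is an idempotent that commutes with $\rho(\ol D)$. It acts on $V_j\otimes X$ as the projection onto the $V_j$-isotypic component. The element $\sum_je_j\otimes e_j$ is the separability idempotent of $Z$ over $F$, so it lies in $Z\otimes_FZ$. Hence $u\in D\otimes K$. The elements $(\id\otimes h)u=\sum_je_j(h\cdot e_j)$ of $D$ are algebraic over $\kk$ by Theorem \ref{algebraic}. By \eqref{scalar}, $u=1\otimes\eta$ for some $\eta\in K$. This idempotent commutes with all matrix coefficients, so it is central by Lemma \ref{inner}.

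(b) By (a), $\eta X=X$ if and only if $V\otimes X\cong V^{\oplus\dim X}$. The class of such modules contains the trivial module and is closed under tensor products. Its annihilator $(1-\eta)K$ is therefore a biideal, hence a Hopf ideal. For the induced coaction $\rho_0$ of $K_0$ we have $\sum_j(e_j\otimes1)\rho_0(e_j)=1$. Multiplying by $\rho_0(e_i)$ and by $e_i\otimes 1$ gives $\rho_0(e_i)=e_i\otimes1$. So $H_0$ acts trivially on the center of $\ol D$.
\end{proof}

\subsection{The twist of the stabilizer}
By the Skolem--Noether theorem, applied to each simple factor of $D\otimes K_0$, there is $U\in(D\otimes K_0)^\times$ such that
\begin{equation}\label{SN}
\rho_0(a)=U(a\otimes1)U^{-1},\qquad a\in D .
\end{equation}
By coassociativity, $U_{12}U_{13}$ and $(\id\otimes\Delta)(U)$ conjugate $a\otimes1\otimes1$ in the same way. Hence
\begin{equation}\label{cocycle}
U_{12}U_{13}=(\id\otimes\Delta)(U)\,J\qquad\text{for some } J\in(Z\otimes K_0\otimes K_0)^\times .
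\end{equation}
Computing $U_{12}U_{13}U_{14}$ in two ways shows that $J$ is a twist. Replacing $U$ by $Ux$, with $x\in(\ol F\otimes K_0)^\times$, replaces $J$ by $J^x$. The twist $J$ is the counterpart of the cocycle $\gamma_V$ of \cite[Section 3.3]{MWY}.

In characteristic $0$ the next lemma is an instance of Ocneanu rigidity \cite{ENO}. The proof below works in all characteristics.

\begin{lemma}\label{rigid}
There is $x\in(\ol F\otimes K_0)^\times$ such that $J_0:=J^x$ lies in $K_0\otimes K_0$.
\end{lemma}

\begin{proof}
Let $\XX$ be the affine $\kk$-variety of twists of $K_0$. The reductive group $\mathcal G:=K_0^\times$ acts on it. The stabilizer of a point $J'\in\XX(\ol F)$ consists of grouplike elements for the coproduct $J'^{-1}\Delta(\cdot)J'$, so it is finite. All orbits over $\ol F$ thus have the same dimension, and hence are closed. The quotient map $\XX\to\operatorname{Spec}\kk[\XX]^{\mathcal G}$ is surjective, commutes with field extensions and separates closed orbits \cite[Theorem 1.1 and Appendix 1.C]{MFK}. It therefore suffices to prove that $\lambda:=q(J)$ lies in $\kk$ for every $q\in\kk[\XX]^{\mathcal G}$.

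Suppose that $\lambda\notin\kk$. Identify $D\otimes_Z\ol F$ with $M_d(\ol F)$, and choose a finitely generated subfield $L\subseteq\ol F$ over which $U$ is defined. Then $J$ and $\lambda$ are defined over $L$, and $H_0$ acts on $M_d(L)$ by \eqref{SN}. Complete $L$ at a pole of $\lambda$. Lemma \ref{order}(b) gives a finite extension $L'$ and an $H_0$-stable order $\Lambda'\cong M_d(\OO')$ in $M_d(L')$.

Lattices over $M_d(\OO')$ are determined by their rank. So any two $\OO'$-algebra maps $M_d(\OO')\to M_{dn}(\OO')$ are conjugate, and $\rho_0$ is implemented as in \eqref{SN} by a unit $U'$ of $\Lambda'\otimes K_0$. We have $U'=Ux'$ with $x'\in(L'\otimes K_0)^\times$. By \eqref{cocycle}, $J^{x'}$ is a twist over $\OO'$. Hence $\lambda=q(J^{x'})\in\OO'$, a contradiction.
\end{proof}

Rescale $x$ so that $J_0$ is normalized as in Section \ref{twists}. Let $K'$ be the algebra $K_0$ with the coproduct $J_0^{-1}\Delta(\cdot)J_0$, and let $W:=Ux\in\End_{\ol F}(V)\otimes K_0$. Then
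\begin{equation}\label{W}
\rho_0(a)=W(a\otimes1)W^{-1},\qquad W_{12}W_{13}=(\id\otimes\Delta)(W)\,J_0 .
\end{equation}

\begin{theorem}\label{group}
\hfill
\begin{enumerate}
\item[(a)] $K'$ is the group algebra of a finite group scheme $\GG=\GG^0\rtimes\Gamma$, where $\GG^0$ is connected and diagonalizable and $\Gamma$ is a finite group whose order is nonzero in $\kk$.
\item[(b)] $|\Gamma|$ divides both $\dim(V)^2=d^2$ and $\dim H$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $K''\subseteq K'$ be the cocommutative Hopf subalgebra dual to the abelianization of $(K')^*$. Set $P:=\ol F\otimes_Z\ol F$, and let $x_1,x_2\in P\otimes K_0$ be the two images of $x$. Since $J$ is defined over $Z$, we have $J^{x_1}=J_0=J^{x_2}$. So $g:=x_1^{-1}x_2$ fixes $J_0$, which means that $g$ is a grouplike element of $P\otimes K'$. It corresponds to an algebra map $(K')^*\to P$. As $P$ is commutative, $g\in P\otimes K''$. Set
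\[
Y:=\{y\in K_0\mid fy=\ep(f)y\ \text{ for all } f\in K''\}.
\]
By the Nichols--Zoeller theorem \cite[Theorem 3.1.5]{Mo}, $\dim Y=\dim K'/\dim K''$.

Let $y\in Y$. Then $gy=y$, so $x_1y=x_2y$, and therefore $xy\in Z\otimes K_0$. Hence $W(1\otimes y)\in D\otimes K_0$. By \eqref{W}, the finite dimensional $\kk$-space $(\id\otimes H_0)(W)$ is closed under multiplication, so its elements are algebraic over $\kk$. It contains the coordinates of $W(1\otimes y)$ in a basis of $K_0$. By \eqref{scalar}, $W(1\otimes y)=1\otimes y'$ for some $y'\in K_0$. Then
\[
\rho_0(a)(1\otimes y')=W(a\otimes y)=a\otimes y',\qquad a\in D .
\]
By Lemma \ref{inner}, $y'$ is a left integral of $K_0$. The map $y\mapsto y'$ is linear and injective, so $\dim Y=1$ and $K'=K''$.

Thus $K'$ is semisimple and cocommutative, that is, it is the group algebra of a linearly reductive finite group scheme. Nagata's theorem \cite[IV, \S3, 3.6]{DG} gives the stated structure.

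(b) The kernel of $K'\to\kk\Gamma$ is also a Hopf ideal of $K_0$, and the corresponding quotient $K_1$ of $K_0$ is a twist of $\kk\Gamma$. Twisting preserves the Drinfeld element, so $S^2=\id$ on $K_1$. The trace of $S^2$ is then $|\Gamma|\neq0$, which implies that $H_1:=K_1^*$ is semisimple \cite{LR}. The Hopf subalgebra $H_1\subseteq H_0$ acts on $D$ inner faithfully and $Z$-linearly. By Theorem B(a), $|\Gamma|=[D:D^{H_1}]$, and this divides $[D:Z]=d^2$. It divides $\dim H$ by the Nichols--Zoeller theorem.
\end{proof}

\subsection{Proof of Theorem C}
Define the \emph{degree} of $\prod_iM_{n_i}(\kk)$ to be $\sum_in_i$.

\begin{lemma}\label{degree}
Let $\GG$ be as in Theorem \ref{group}(a). If $\GG$ acts on a finite dimensional semisimple algebra $B$ and $B^{\GG}=\kk$, then the degree of $B$ divides $|\Gamma|$.
\end{lemma}

\begin{proof}
The connected group scheme $\GG^0$ fixes the central idempotents of $B$. It acts on each factor $M_n(\kk)$ through $\mathrm{PGL}_n$, so a central extension of $\GG^0$ by $\mathbb G_m$ acts on $\kk^n$. The commutator defines a homomorphism from $\GG^0$ to its Cartier dual. This dual is \'etale, so the homomorphism is trivial. The extension is therefore commutative, and hence diagonalizable. The invariants in $M_n(\kk)$ form the product of the endomorphism algebras of its weight spaces. So $B_1:=B^{\GG^0}$ is semisimple of the same degree as $B$.

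Since $B_1^\Gamma=\kk$, the group $\Gamma$ permutes the simple factors of $B_1$ transitively. Let $\Gamma_1$ be the stabilizer of a factor $M_s(\kk)$. Its invariants in that factor are the scalars. By Maschke's theorem, $\kk^s$ is an irreducible projective representation of $\Gamma_1$, so $s$ divides $|\Gamma_1|$ by Schur's theorem. The degree of $B_1$ is $[\Gamma:\Gamma_1]\,s$, which divides $|\Gamma|$.
\end{proof}

\begin{proof}[Proof of Theorem C]
(a) Let $X$ be an irreducible $K$-module. The algebra $\End_\kk(X)=X\otimes X^*$ carries the adjoint action of $K$, with invariants $\kk$. By Proposition \ref{stabilizer}(b), $B:=\eta\cdot\End_\kk(X)$ is a $K_0$-module subalgebra. Let $B'$ be the space $B$ with the product $*$ defined by $J_0$. Then $\GG$ acts on $B'$ with invariants $\kk$.

Adjunction and Proposition \ref{stabilizer}(a) give equalities of subspaces of $\End_{\ol F}(V)\otimes\End_\kk(X)$:
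\[
\End_{\ol D}(V\otimes X)=\Hom_{\ol D}(V,V\otimes X\otimes X^*)=\Hom_{\ol D}(V,V\otimes B).
\]
Write $W=\sum_iw_i\otimes f_i$. By the first identity in \eqref{W}, $W$ is an isomorphism to $V\otimes B$ from the same space with $\ol D$ acting on $V$ alone. Hence the $\ol F$-linear map
\[
\Psi:\ol F\otimes B'\to\End_{\ol D}(V\otimes X),\qquad\Psi(\alpha):=\textstyle\sum_iw_i\otimes f_i\cdot\alpha,
\]
is bijective. The second identity in \eqref{W} gives $\Psi(\alpha)\Psi(\beta)=\Psi(\alpha*\beta)$. The module $V\otimes X$ is semisimple of length $\dim X$, so $B'$ is semisimple of degree $\dim X$. By Lemma \ref{degree}, $\dim X$ divides $|\Gamma|$. Now apply Theorem \ref{group}(b).

(b) By (a), the semisimple algebra $K$ is commutative. So it is the algebra of functions on a finite group.
\end{proof}

\section{Applications}\label{apps}
We finish with consequences of Theorems A and B for rings of invariants. In this section $H$ is semisimple and acts inner faithfully on $A$.

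\subsection{Ranks of modules of covariants}
\begin{corollary}\label{rank}
Let $A$ be a left and right Ore domain with division algebra of fractions $D$.
\begin{enumerate}
\item[(a)] $A^H$ is a left and right Ore domain with division algebra of fractions $D^H$, and $D=D^H\otimes_{A^H}A$.
\item[(b)] $A$ has rank $\dim H$ over $A^H$. For every irreducible $H$-module $Y$, the left $A^H$-module $\Hom_H(Y,A)$ has rank $\dim Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) For $x\in D$, the left ideal $I:=\{a\in A\mid a(H\cdot x)\subseteq A\}$ is nonzero, and it is $H$-stable by \eqref{move}. Let $t$ be a nonzero integral of $H$. Then $It$ is a nonzero left ideal of $A\# H$, and $(It)^2=I(t\cdot I)t$. By Theorem A(c), $t\cdot I\neq0$. So $x=s^{-1}a$ for some $0\neq s\in A^H$ and $a\in A$. If $x\in D^H$, then $a\in A^H$. This proves the assertions on the left. Those on the right follow from the action of $H^{\mathrm{cop}}$ on $A^{\mathrm{op}}$.

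Part (b) follows from part (a) and Theorem B(b).
\end{proof}

\subsection{Artin--Schelter regular algebras and reflection Hopf algebras}
A domain of finite Gelfand--Kirillov dimension is an Ore domain. Theorem A(b) therefore proves the faithfulness conjecture of \cite[Section 1.2]{FKMW} for every Artin--Schelter regular algebra that is a domain. The next formula is of the kind obtained in \cite[Proposition 1.8]{KWZ} under the assumption that $A\# H$ is prime.

\begin{corollary}
Let $A$ be a Noetherian connected graded domain, and let the action preserve the grading. Suppose that the Hilbert series of $A$ and $A^H$ are
\[
h_A(z)=\prod_{i=1}^r(1-z^{a_i})^{-1}\qquad\text{and}\qquad h_{A^H}(z)=\prod_{j=1}^s(1-z^{b_j})^{-1}.
\]
Then $r=s$ and $b_1\cdots b_r=a_1\cdots a_r\dim H$.
\end{corollary}

\begin{proof}
Let $n:=\dim H$. By Corollary \ref{rank}, there are homogeneous elements $u_1,\dots,u_n\in A$ that form a left $D^H$-basis of $D$. They span a graded free $A^H$-submodule of $A$. The left $A^H$-module $A$ is finitely generated \cite[Theorem 4.4.2]{Mo}. The coordinates of finitely many homogeneous generators in this basis have a common homogeneous right denominator in $A^H$. Multiplying all coordinates by it embeds $A$ in a graded free $A^H$-module of rank $n$. Hence
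\[
p_1(z)\leq h_A(z)/h_{A^H}(z)\leq p_2(z)\qquad\text{for } 0<z<1,
\]
where $p_1$ and $p_2$ are Laurent polynomials with $p_1(1)=p_2(1)=n$. Now let $z\to1$.
\end{proof}

In particular, suppose that $h_A(z)=(1-z)^{-r}$ and that $A^H$ has the Hilbert series of a polynomial ring on its minimal homogeneous generators. Then the product of the degrees of these generators is $\dim H$, as conjectured for reflection Hopf algebras in the introduction of \cite{FKMW}.

\end{document}
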